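\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\begin{document}
\title{\bf Casimir stress on parallel plates of fixed skin depth in de Sitter space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Casimir stress on two comoving plates in de Sitter space is found exactly for a conformally coupled massless scalar field whose Robin coefficients are fixed proper lengths. Earlier solutions require these skin depths to grow with the scale factor, and give an $L^{-4}$ attraction between identical plates at proper distance $L$. With $\lambda$ the ratio of the horizon radius to the skin depth, the stress at large $L$ is shown to fall as $L^{-4}$ for $\lambda>1$, as $L^{-4}\ln^2L$ for $\lambda=1$, and only as $L^{-2-2\lambda}$ for $\lambda<1$. There is a unique $\lambda_c$ between $0$ and $1$ below which distant identical plates repel and above which they attract. With different cosmological constants inside and outside, the total vacuum stress can be repulsive even if the plates enclose the false vacuum.
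\end{abstract}
\newpage

\section{Introduction}

Boundaries change the vacuum fluctuations of a quantum field and feel a force in return \cite{Cas}. In flat space this force is known for parallel plates with arbitrary Robin conditions \cite{RS}. Identical plates attract, as is the rule for bodies that are mirror images of each other \cite{KK}.

In cosmology, plates serve as a simple model of the walls left by a phase transition. Setare and Mansouri \cite{SM} obtained the stress on two comoving Robin plates in de Sitter space by a conformal transformation of the flat result. They found an attractive boundary term proportional to $L^{-4}$, and concluded that plates enclosing a false vacuum always attract. The problem has since been solved for any mass and curvature coupling by Elizalde, Saharian and Vardanyan \cite{ESV}, who found that the force due to a heavy field can oscillate in sign. Bezerra de Mello, Saharian and Setare \cite{BSS} extended the solution to any flat Friedmann universe.

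In all three papers the Robin coefficient is constant in comoving coordinates. As stated explicitly in \cite{BSS}, this makes the variables separate, but it means that the skin depth of each plate expands with the universe. A plate with fixed local properties, described by a constant surface mass term, has a fixed \emph{proper} skin depth. Its flat space image has a time dependent Robin coefficient, and the problem is no longer a static one. Such coefficients have been treated perturbatively in the dynamical Casimir effect \cite{SF}, and a constant surface mass has been treated exactly for a single de Sitter brane \cite{PT}. We know of no solution for two comoving plates.

Here we solve this problem for the field of \cite{SM}, with any two skin depths and at any distance. Section two gives the Wightman function and the stress. Section three shows when the flat space force is recovered, and locates the onset of repulsion for a thick skin. The law of the force at large distance is derived in section four and its sign in section five. Section six treats different cosmological constants, and the results are collected in the last section.

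\section{Parallel plates with fixed skin depth in de Sitter space}

We write the metric as
\begin{equation}
ds^2=\frac{\alpha^2}{\tau^2}\,(d\tau^2-dx^2-d{\bf x}_\perp^2),\qquad \alpha^2=\frac3\Lambda ,
\end{equation}
where $\tau>0$ is minus the conformal time. Dilations are isometries, so the plates $m=1,2$ may be put at $x=0$ and $x=1$. Their proper distance is then $L=\alpha/\tau$. On plate $m$ the field obeys
\begin{equation}
(1-b_m\,n^\mu\nabla_\mu)\Phi=0 ,
\end{equation}
where $n^\mu$ is the unit normal pointing away from the plate and $b_m>0$ is the constant skin depth. Put $\Phi=(\tau/\alpha)\phi$. A Fourier component with transverse momentum $k>0$ satisfies
\begin{equation}\label{bvp}
(\partial_\tau^2-\partial_x^2+k^2)\phi=0,\qquad
\tau\,\partial_n\phi=\lambda_m\phi\ \hbox{ on plate }m,\qquad \lambda_m=\frac{\alpha}{b_m},
\end{equation}
with $\partial_n=\pm\partial_x$.

The conformal transformation law of the energy-momentum tensor is local and holds in any state \cite{BD}:
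\begin{equation}\label{conf}
\langle T^\mu_\nu\rangle=\frac{\tau^4}{\alpha^4}\langle T^\mu_\nu\rangle_{\rm flat}
+\frac{\delta^\mu_\nu}{960\pi^2\alpha^4}.
\end{equation}
As in \cite{SM,ESV,BSS}, the force per unit area is the jump of the normal stress. The plates have no extrinsic curvature, so surface stresses add no normal force. The boundary part of the pressure on the inner face of plate $m$ is
\begin{equation}\label{pdef}
P_b^{(m)}=\frac{p_m}{L^4},\qquad
p_m=\frac12\langle(\partial_x\phi)^2+(\partial_\tau\phi)^2-(\nabla_\perp\phi)^2\rangle
-\frac16\,\partial_\tau^2\langle\phi^2\rangle ,
\end{equation}
with the Minkowski vacuum value subtracted. Positive pressure means repulsion.

The field is in the Bunch--Davies state. Thus a solution of (\ref{bvp}) has positive frequency if, like $e^{i\omega\tau}$, it continues analytically to ${\rm Re}\,\tau>0$, ${\rm Im}\,\tau>0$ and decays exponentially as ${\rm Im}\,\tau\to\infty$. For such a solution $f$, Green's identity on the half strip $\tau=\tau_0+it$, $t>0$, gives for the Klein--Gordon norm
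\begin{equation}
-i\!\int\! dx\,(\bar f\partial_\tau f-f\partial_\tau\bar f)
=2\!\int\! dt\,dx\,(|\partial_tf|^2+|\partial_xf|^2+k^2|f|^2)
+2\sum_m\!\int\! dt\,\frac{\lambda_m\tau_0|f|^2}{\tau_0^2+t^2},
\end{equation}
where the last integrals are taken on the plates. The norm is therefore positive. For two such solutions $\int dx\,(f_1\partial_\tau f_2-f_2\partial_\tau f_1)$ is constant and decays, so it vanishes. Hence a splitting into positive and negative frequencies is orthogonal and unique. This way of fixing a state by Wick rotation is the one developed, without plates, in \cite{GW}.

To construct the Wightman function, let $\zeta$ be an imaginary frequency and put
\begin{equation}
\zeta=k\sinh\theta,\qquad \kappa=\sqrt{k^2+\zeta^2}=k\cosh\theta .
\end{equation}
The Neumann Green function of $\kappa^2-\partial_x^2$, its values with one point on a plate, and its values with both points on the plates are
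\begin{gather}
g=\frac{\cosh\kappa x_<\,\cosh\kappa(1-x_>)}{\kappa\sinh\kappa},\qquad
\psi(\zeta,x)=\frac1{\kappa\sinh\kappa}\begin{pmatrix}\cosh\kappa(1-x)\\ \cosh\kappa x\end{pmatrix},\nonumber\\
N(\zeta)=\frac1{\kappa\sinh\kappa}\begin{pmatrix}\cosh\kappa&1\\1&\cosh\kappa\end{pmatrix}.
\end{gather}
On plate $m$ we have $\partial_n\psi_l=-\delta_{ml}$. The boundary condition is linear in $\tau$. As in Laplace's method for differential equations, it therefore becomes an equation of first order in $\zeta$. With $\hat\lambda={\rm diag}(\lambda_1,\lambda_2)$, define the matrix $U(\zeta,\zeta')$ by
\begin{equation}\label{U}
\partial_\zeta U=-\hat\lambda N(\zeta)\,U,\qquad U(\zeta',\zeta')=1 .
\end{equation}
It also satisfies $\partial_{\zeta'}U=U\hat\lambda N(\zeta')$. We claim that the Wightman function of $\phi$ at momentum $k$ is
\begin{align}
W&=\frac1{2\pi}\int_{\cal C}d\zeta\,e^{-\zeta\tau}\Big[e^{\zeta\tau'}g(\zeta;x,x')-\psi(\zeta,x)^TF(\zeta)\Big],\label{W}\\
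F(\zeta)&=\int^\zeta d\zeta'\,e^{\zeta'\tau'}\,U(\zeta,\zeta')\,\hat\lambda\,\psi(\zeta',x').\label{F}
\end{align}
The contour ${\cal C}$ is $\zeta=r-i(k/2+c|r|)$, with $-\infty<r<\infty$ and $c>0$, and (\ref{F}) runs along it from its left end. On ${\cal C}$ we have $N=O(1/|\zeta|)$, so $U$ grows at most as a power. For $\tau'>0$ the integrals thus converge exponentially when $c\,{\rm Im}\,\tau>|{\rm Re}\,\tau-\tau'|$. All singularities lie on the imaginary axis at $|\zeta|\ge k$, so $c$ is arbitrary. Hence $W$ is analytic and decaying in ${\rm Im}\,\tau>0$, and real $\tau$ is reached as a boundary value.

The first term of (\ref{W}) is the Neumann Wightman function, and both terms solve the wave equation. By (\ref{U}),
\[
\partial_\zeta F=\hat\lambda\,[\,e^{\zeta\tau'}\psi(\zeta,x')-NF\,].
\]
On plate $m$ the bracket in (\ref{W}) therefore equals $\partial_\zeta F_m/\lambda_m$, and its normal derivative equals $F_m$. An integration by parts gives
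\begin{equation}\label{bc}
W=\frac{\tau}{2\pi\lambda_m}\int_{\cal C}d\zeta\,e^{-\zeta\tau}F_m=\frac\tau{\lambda_m}\,\partial_nW ,
\end{equation}
which is the boundary condition.

Next let $f$ be a real solution whose smooth data at $\tau'$ vanish near the plates. Then
\[
f_+=-i\int dx'\,(W\partial_{\tau'}f-f\partial_{\tau'}W)
\]
is a solution of positive frequency. For $x'$ away from the plates, $\psi(\zeta',x')$ decays exponentially. For $\tau$ near $\tau'$ the contour in the second term of (\ref{W}) can then be moved to the real axis, which shows that this term is real and smooth on $0\le x\le1$. It drops out of $f_++\bar f_+$, and the Neumann term reproduces the data of $f$. So $f=f_++\bar f_+$. Thus $W$ is the kernel of the projection on positive frequencies, that is, the sum over an orthonormal set of positive frequency modes. This proves the claim.

The same construction applies to a single plate, with the Neumann function of the half line, $\psi=e^{-\kappa x}/\kappa$ and $U=e^{-\lambda(\theta-\theta')}$. Put $\theta-\theta'=2s$ and integrate over $\theta+\theta'$ and the transverse momentum. The part induced by the plate becomes
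\begin{equation}
M_0-4\lambda\int_0^\infty ds\,e^{-2\lambda s}M_s,\qquad
M_s=\frac{1/4\pi^2}{(x_s+x_s')^2-(\tau_s-\tau_s')^2+|{\bf x}_\perp-{\bf x}'_\perp|^2},
\end{equation}
where $x_s=x\cosh s+\tau\sinh s>0$ and $\tau_s=\tau\cosh s+x\sinh s$. For a constant Robin coefficient the images are translated \cite{BF}; here they are boosted. Each $M_s$ is the image term of an inertial plane mirror at $x_s=0$, whose conformal energy-momentum tensor vanishes \cite{BD}. So a single plate induces no stress, as was also found for the brane of \cite{PT}. In particular there is no boundary pressure on the outer faces.

We may therefore compute (\ref{pdef}) from the difference $\Delta W$ between $W$ and the Wightman function of plate $m$ alone. For real $\zeta>\zeta'$ define
\begin{equation}
V_m(\zeta,\zeta')=U_{mm}(\zeta,\zeta')-e^{-\lambda_m(\theta-\theta')},
\end{equation}
and let $\rho$ be the least value of $\kappa$ on $[\zeta',\zeta]$. We shall need the bound
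\begin{equation}\label{bound}
|V_m|\le C\,e^{-\rho/2}\,(1+|\zeta|)^{-\lambda_m}(1+|\zeta'|)^{-\lambda_m},
\end{equation}
where $C$ depends only on $\lambda_1,\lambda_2$. To prove it, note that $N$ is a positive matrix, so that $\hat\lambda^{-1/2}U\hat\lambda^{1/2}$ is a contraction. Also $N_{ml}=\delta_{ml}/\kappa+O(e^{-\kappa})$ for $\kappa\ge1$. Row $m$ of (\ref{U}) then gives
\begin{equation}\label{row}
(\zeta+\kappa)^{\lambda_m}U_{ml}=(\zeta'+\kappa')^{\lambda_m}\delta_{ml}+O(e^{-3\kappa'/4}),\qquad 1\le\zeta'\le\zeta ,
\end{equation}
and the left side has a limit as $\zeta\to\infty$. The equation in $\zeta'$ gives the mirror statement for column $m$ when $\zeta'\le\zeta\le-1$. Within $[-1,1]$ we have $U=e^{-\hat\lambda(\theta-\theta')}+O(e^{-k})$. Cutting $[\zeta',\zeta]$ at $\pm1$ and multiplying the factors gives (\ref{bound}).

Near plate $m$ the integrand of $\Delta W$ thus decays exponentially in $\rho$ and in $\zeta-\zeta'$. The contour can be taken real, and $\Delta W$ is smooth up to the plate. The poles of $g$ and $\psi$ at $\kappa=0$ are harmless, since they do not depend on $x$ and disappear in the integrations by parts. Indeed, for $x'$ on the plate, $U\hat\lambda\psi$ is column $m$ of $\partial_{\zeta'}U$. Integrating (\ref{F}) by parts and using (\ref{bc}), we find with both points on the plate
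\begin{equation}\label{DW}
\Delta W=-\frac{\tau\tau'}{2\pi\lambda_m}\iint_{\zeta>\zeta'}d\zeta\,d\zeta'\,V_m\,e^{-\zeta\tau+\zeta'\tau'} .
\end{equation}
In (\ref{pdef}) the boundary condition replaces $\partial_x\partial_{x'}$ by $\lambda_m^2/\tau\tau'$. With $u=\tau\zeta$ and $v=-\tau\zeta'$, the exact pressure is then given by
\begin{gather}
p_m=-\frac1{8\pi^2\lambda_m}\int_0^\infty k\,dk\iint_{\zeta>\zeta'}d\zeta\,d\zeta'\;V_m\,Q_m\,e^{-u-v},\label{main}\\
Q_m=\lambda_m^2-k^2\tau^2+uv+\tfrac13\big[1+(u+v)-(u+v)^2\big].\nonumber
\end{gather}
The integral converges absolutely, by (\ref{bound}) and
\begin{equation}\label{Qb}
|Q_m|\,e^{-u-v}\le C(1+\tau\rho)^2e^{-(u+v)/2}.
\end{equation}

For identical plates, $\lambda_1=\lambda_2=\lambda$, parity diagonalizes (\ref{U}) and the solution is explicit:
\begin{gather}
V=\tfrac12(U_++U_-)-U_0,\qquad U_j(\zeta,\zeta')=\exp\Big(-\lambda\int_{\zeta'}^\zeta N_j\Big),\label{ident}\\
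N_+=\frac{\coth(\kappa/2)}\kappa,\qquad N_-=\frac{\tanh(\kappa/2)}\kappa,\qquad N_0=\frac1\kappa .\nonumber
\end{gather}

\section{Identical plates with thin or thick skin}

Insert into (\ref{DW}) the identity
\[
U_\pm-U_0=-\lambda\int_{\zeta'}^{\zeta}d\zeta''\,U_0(\zeta,\zeta'')\,(N_\pm-N_0)(\zeta'')\,U_\pm(\zeta'',\zeta').
\]
The integrals over the two end points factorize into the functions
\begin{equation}\label{y}
y_j(\zeta,\tau)=\tau\int_0^\infty ds\,e^{-\tau s}\,U_j(\zeta+s,\zeta),\qquad 0<y_j\le1 .
\end{equation}
Write $y=y_0(\zeta,\tau)$ and $\tilde y=y_\pm(-\zeta,\tau)$, and denote $\partial_\tau$ by a dot. Then
\begin{multline}\label{fact}
p=\frac1{16\pi^2}\sum_\pm\int_0^\infty k\,dk\int_{-\infty}^\infty d\zeta\,(N_\pm-N_0)\\
\times\Big[\Big(\frac{\lambda^2}{\tau^2}-\kappa^2\Big)y\tilde y+\zeta(\dot y\tilde y-y\dot{\tilde y})+\dot y\dot{\tilde y}-\frac13\partial_\tau^2(y\tilde y)\Big].
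\end{multline}
The weight obeys $|N_\pm-N_0|\le2/[\kappa(e^\kappa-1)]$. For functions of $\kappa$ alone, $k\,dk\,d\zeta$ reduces to $2\kappa^2d\kappa$.

First let $\Omega=\tau+\lambda=\alpha/L+\alpha/b$ be large. Since $N_j\ge1/(2+\kappa)$, the integrand of (\ref{y}) is at most $[1+s/(2+\kappa)]^{-\Omega}$. For $\Omega\ge4$ and $n=0,1,2$, its $n$th moment in $s$ is then at most a constant times $[(2+\kappa)/\Omega]^{n+1}$. Hence the terms of (\ref{fact}) with $\tau$ derivatives contribute $O(1/\Omega)$. Rescaling $s$ by $\Omega$ shows that $\Omega y_j/\tau$ approaches $\Omega/(\tau+\lambda N_j)$, uniformly in $\lambda/\tau$. Dominated convergence now gives
\begin{equation}\label{flat}
p=-\frac1{2\pi^2}\int_0^\infty\frac{\kappa^3\,d\kappa}{\big(\frac{b\kappa+L}{b\kappa-L}\big)^2e^{2\kappa}-1}+o(1),\qquad\Omega\to\infty,
\end{equation}
uniformly in $L/b$. The first term is the flat space result of \cite{RS}, written with proper lengths. It is continuous and strictly negative on $0\le L/b\le\infty$, and equals $-\pi^2/480$ at both ends. So identical plates attract whenever $\min(L,b)/\alpha$ is below a fixed number. In particular, \emph{plates with a sufficiently thin skin attract at all distances}, even far beyond the horizon.

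Now consider a thick skin. Let $\lambda\to0$ with $\mu=\lambda/\tau^2=L^2/\alpha b$ fixed. An integration by parts in (\ref{y}) gives
\[
y_j=1-\lambda\int_0^\infty ds\,e^{-\tau s}N_j(\zeta+s)\,U_j(\zeta+s,\zeta).
\]
At fixed $k,\zeta$ the product $sN_j(\zeta+s)$ is bounded and tends to $1$ at large $s$. Also $U_j\to1$ at fixed $\tau s$, because $\lambda\ln\tau\to0$. Hence $y_j\to1$, $\dot y_j\to0$ and $\ddot y_j\to-\mu$.

To dominate the integrand, use $N_j\le1/\kappa+2/\kappa^2$ and $s\le|\zeta|+\kappa(\zeta+s)$. For $\tau\le1$ they give
\[
\tau\int_0^\infty ds\,e^{-\tau s/2}\,sN_j(\zeta+s)\le C\big[(1+|\zeta|)(1+|\ln k|)+|\zeta|/k\big],
\]
where the last term is absent for $j=0$. The right side bounds $\dot y_j$ and $\ddot y_j$ up to a constant, and the resulting bound on (\ref{fact}) is integrable. The bracket in (\ref{fact}) tends to $-\kappa^2+2\mu/3$, and so
\begin{equation}\label{thick}
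p\to\frac1{2\pi^2}\int_0^\infty\frac{\kappa\,(2\mu/3-\kappa^2)}{e^{2\kappa}-1}\,d\kappa
=-\frac{\pi^2}{480}+\frac{L^2}{72\,\alpha b}.
\end{equation}
For $b\gg\alpha$ the attraction thus turns into repulsion at
\begin{equation}\label{L0}
L_0\simeq\pi\sqrt{3\alpha b/20}.
\end{equation}

\section{Parallel plates at large distance}

We return to arbitrary fixed skin depths and let $\tau=\alpha/L\to0$, which is also the limit of late times. In this section $\lambda$ stands for $\lambda_m$.

For $\lambda>1$, the bounds (\ref{bound}) and (\ref{Qb}) allow us to put $\tau=0$ inside (\ref{main}). The result is proportional to
\begin{equation}
J_m=\int_0^\infty k\,dk\iint_{\zeta>\zeta'}d\zeta\,d\zeta'\,V_m .
\end{equation}

For $\lambda\le1$ the integral is governed by large $\zeta$ and $-\zeta'$. By (\ref{row}) and its mirror statement, $e^{\lambda(\theta-\theta')}U_{mm}$ has a limit $S_m(k)$ as $\zeta\to\infty$, $\zeta'\to-\infty$. In this limit $|\zeta\zeta'|^\lambda V_m\to(k/2)^{2\lambda}(S_m-1)$. We define
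\begin{equation}\label{I}
I_m=\int_0^\infty k\,dk\,(k/2)^{2\lambda}\,[1-S_m(k)],
\end{equation}
which converges by (\ref{bound}).

Let $\lambda<1$. By (\ref{bound}), the region $\zeta\zeta'>0$ contributes $O(\tau^{\lambda-1})$ to (\ref{main}). In the region $\zeta>0>\zeta'$ we take $u,v$ as variables. This produces the larger factor $\tau^{2\lambda-2}$, and dominated convergence leaves the integral
\[
\int_0^\infty\!\!\int_0^\infty du\,dv\,(uv)^{-\lambda}e^{-u-v}\,Q_m\big|_{k\tau=0}=\tfrac23\lambda(1+\lambda)\,\Gamma(1-\lambda)^2 .
\]
For $\lambda=1$ the first region contributes $O(|\ln\tau|)$. In the second, each of the two integrations gives a factor $\ln(1/\tau)$, and $Q_m$ may be replaced by $4/3$ to leading order. Altogether,
\begin{equation}\label{late}
P_b^{(m)}=\begin{cases}
\dfrac{(1+\lambda)\,\Gamma(1-\lambda)^2}{12\pi^2}\;\dfrac{I_m+o(1)}{\alpha^{2-2\lambda}L^{2+2\lambda}},&\lambda<1,\\[3ex]
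\dfrac{I_m+o(1)}{6\pi^2}\;\dfrac{\ln^2(L/\alpha)}{L^4},&\lambda=1,\\[3ex]
-\dfrac{3\lambda^2+1}{24\pi^2\lambda}\;\dfrac{J_m+o(1)}{L^4},&\lambda>1 .
\end{cases}
\end{equation}
The exponent for each plate is set by its own skin depth. The slow decay reflects the solution $(\tau+x)^\lambda$ of (\ref{bvp}) for one plate and $k=0$. For $\lambda<1$ it dominates the regular solution $\tau+\lambda x$ on the plate at late times.

\section{Sign of the stress on distant identical plates}

For identical plates we now determine the sign of (\ref{late}) for every $\lambda$. From (\ref{ident}),
\begin{equation}\label{VA}
V=e^{-\lambda(\theta-\theta')}\Big[\tfrac12\big(e^{-\lambda A_+}+e^{\lambda A_-}\big)-1\Big],\qquad
A_\pm=\int_{\theta'}^\theta\frac{2\,d\vartheta}{e^{k\cosh\vartheta}\mp1}.
\end{equation}
When the integrals extend over the whole line we write them as $A_\pm(k)$. The bracket is then $S-1$, and
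\[
A_\pm(k)=4\sum_{n\ge1}(\pm1)^{n-1}K_0(nk).
\]

We first prove attraction for $\lambda\ge1$. Put $E=(A_+-A_-)/2\ge0$. Since $e^{-\lambda A_+}\ge e^{-\lambda A_-}-2\lambda E$, the bracket in (\ref{VA}) is at least $\frac12\lambda^2A_-^2-\lambda E$. Moreover $A_-\ge B_1-B_2\ge0$, where $B_n=2\int_{\theta'}^\theta e^{-nk\cosh\vartheta}d\vartheta$. Let $\langle\,\cdot\,\rangle$ denote integration with $k^3dk$ times a positive measure in $\theta,\theta'$. Rescaling $k$ gives $\langle B_2^2\rangle=\langle B_1^2\rangle/16$, so the triangle inequality gives $\langle A_-^2\rangle\ge\frac9{16}\langle B_1^2\rangle$. Therefore
\begin{equation}\label{low}
\Big\langle\tfrac12\big(e^{-\lambda A_+}+e^{\lambda A_-}\big)-1\Big\rangle\ge\frac9{16}\cdot\frac{\lambda^2}2\langle B_1^2\rangle-\lambda\langle E\rangle .
\end{equation}
For $\lambda=1$ we take $\theta=-\theta'=\infty$. Using $\int_0^\infty k^3K_0\,dk=4$ and $\int_0^\infty k^3K_0^2\,dk=1/3$, we obtain
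\begin{equation}\label{I1}
-4I\ge\frac32-\frac{\pi^4}{90}>0 .
\end{equation}

For $\lambda>1$ we take the measure $e^{-\lambda(\theta-\theta')}\cosh\theta\cosh\theta'\,d\theta\,d\theta'$ on $\theta>\theta'$. The left side of (\ref{low}) is then $J$. The integrals over the end points follow from
\[
\int_0^\infty ds\,e^{-\lambda s}\cosh(\vartheta\pm s)=\frac{\lambda\cosh\vartheta\pm\sinh\vartheta}{\lambda^2-1}.
\]
After the integration over $k$ we have
\begin{align*}
(\lambda^2-1)^2\langle E\rangle&=\frac{\pi^4}{120}\int d\vartheta\,\frac{\lambda^2\cosh^2\vartheta-\sinh^2\vartheta}{\cosh^4\vartheta}=\frac{\pi^4}{180}(3\lambda^2-1),\\
\tfrac12(\lambda^2-1)^2\langle B_1^2\rangle&=24\iint_{\vartheta>\vartheta'}d\vartheta\,d\vartheta'\,
\frac{(\lambda\cosh\vartheta+\sinh\vartheta)(\lambda\cosh\vartheta'-\sinh\vartheta')}{e^{\lambda(\vartheta-\vartheta')}(\cosh\vartheta+\cosh\vartheta')^4}\\
&=\int_0^\infty ds\,e^{-\lambda s}\,\frac{2(\lambda^2-1)+(\lambda^2+1)\cosh s+2\lambda\sinh s}{\cosh^4(s/2)},
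\end{align*}
where $s=\vartheta-\vartheta'$. With $h=\cosh^{-2}(s/2)$, the last integrand equals $\lambda^2e^{-\lambda s}h^2+2(e^{-\lambda s}h)''$. Since $h^2\ge1-s^2/2$, the integral is at least $3\lambda-1/\lambda$. Hence
\begin{equation}\label{Jpos}
J\ge\Big(\frac9{16}-\frac{\pi^4}{180}\Big)\frac{\lambda(3\lambda^2-1)}{(\lambda^2-1)^2}>0 .
\end{equation}

For small $\lambda$ the force has the opposite sign, because
\begin{equation}\label{I0}
\lim_{\lambda\to0}\frac I\lambda=4\sum_{n\ge1}\int_0^\infty k\,K_0(2nk)\,dk=\frac{\pi^2}6 .
\end{equation}
Inserted in (\ref{late}), this agrees with the second term of (\ref{thick}).

It remains to show that $I$ has only one zero. Put $w_\pm(k)=k\,e^{\mp A_\pm(k)/2}$. The function $w_+$ increases from $0$ to $\infty$. The Poisson summed form of the alternating $K_0$ series (\cite{GR}, 8.526) reads
\[
\ln w_-=\ln4\pi-\gamma-2\pi\sum_{l\ge1}\Big[\frac1{\sqrt{k^2+(2l-1)^2\pi^2}}-\frac1{2l\pi}\Big],
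\]
where $\gamma$ is Euler's constant. So $w_-$ increases from $w_0=\pi e^{-\gamma}>1.76$ to $\infty$. Let $k_\pm(w)$ be the inverse functions, with $k_-=0$ for $w\le w_0$. Writing each power as the integral of its derivative and exchanging the integrations, we get
\begin{equation}\label{Mellin}
4^\lambda I=\int_0^\infty k\,dk\,\Big[k^{2\lambda}-\frac{w_+^{2\lambda}+w_-^{2\lambda}}2\Big]
=\frac\lambda2\int_0^\infty dw\,w^{2\lambda-1}D(w),
\end{equation}
where $D=k_+^2+k_-^2-2w^2$.

We show that $D<0$ for $w\ge w_0$. Put $q_\pm=A_\pm(k_\pm)$, so that $k_\pm^2=w^2e^{\pm q_\pm}$. Define
\[
{\cal K}(k)=4e^kK_0(k)=4\int_0^\infty\frac{e^{-t}\,dt}{\sqrt{t(2k+t)}} .
\]
This function decreases, while $\sqrt k\,{\cal K}$ increases. From (\ref{VA}),
\begin{equation}\label{Ab}
A_+(k)\le\frac{{\cal K}(k)}{e^k-1},\qquad \frac{{\cal K}(k)}{e^k+1}\le A_-(k)\le4K_0(k).
\end{equation}
To four decimals, the tabulated values are $K_0(1)=0.4210$, $K_0(1.5)=0.2138$ and $K_0(2.2)=0.0893$ \cite{AS}. They give
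\[
A_+(2.2)<\ln\tfrac32,\qquad w_-(1)>1.8,\qquad \ln2<A_-(1.5)<0.86 .
\]
The first of these implies $k_+^2<\max(4.84,\frac32w^2)$.

Suppose $k_-\le1.5$, so that $k_-^2<w^2/2$. If $w\ge1.8$, then $k_+^2<\frac32w^2$ and $D<0$. If $w_0\le w<1.8$, then $k_-<1$ and $k_+^2+k_-^2<5.86<2w_0^2$, so again $D<0$.

Suppose $k_->1.5$, and put $\delta=1-e^{-q_-}$ and $\nu=1/(e^{k_-}+1)$. Then
\[
w>2.12,\quad q_-<0.86,\quad \delta<0.6,\quad \nu<0.183,\quad 2/{\cal K}(k_-)<0.427\sqrt w .
\]
Assume that $D\ge0$. Then $q_+\ge\ln(1+\delta)\ge2\delta/(2+\delta)$, and so
\begin{equation}\label{up}
\frac{q_-}{q_+}\le\frac{q_-}{1-e^{-q_-}}+\frac{q_-}2\le1+q_-+\frac{q_-^2}{12}<1+1.08\,q_- .
\end{equation}
The same assumption gives $d=k_+-k_-\ge w(\sqrt{1+\delta}-\sqrt{1-\delta})\ge w\delta$. As $w>2$ and $\delta<0.6$, it follows that $e^d-1\ge w(\delta+\delta^2)\ge wq_-$. Using (\ref{Ab}), which includes $\nu\le q_-/{\cal K}(k_-)$, we find
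\begin{align*}
\frac{q_-}{q_+}&\ge\frac{e^{k_+}-1}{e^{k_-}+1}=1+(1-\nu)(e^d-1)-2\nu\\
&\ge1+q_-\big(0.817\,w-0.427\sqrt w\big)>1+1.1\,q_- .
\end{align*}
This contradicts (\ref{up}), so $D<0$ in this case too.

For $w\le w_0$ we have $D=w^2(e^{q_+}-2)$, and $q_+$ decreases from infinity as $w$ grows. Thus $D$ changes sign exactly once, from positive to negative, at some point $w_*$. The integral $\int_0^\infty(w/w_*)^{2\lambda}D\,dw/w$ is then strictly decreasing in $\lambda$, because $D\ln(w/w_*)<0$ for $w\ne w_*$. By (\ref{Mellin}), $I$ has at most one zero. By (\ref{I1}) and (\ref{I0}) it has one, $\lambda_c$, and $0<\lambda_c<1$.

Together with (\ref{Jpos}), this proves that \emph{distant identical plates repel for $\lambda<\lambda_c$ and attract for every $\lambda>\lambda_c$}. The critical value is the unique positive root of
\begin{equation}
\int_0^\infty dk\,k^{1+2\lambda}\big[2-e^{-\lambda A_+(k)}-e^{\lambda A_-(k)}\big]=0 .
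\end{equation}
Keeping only the terms of order $e^{-2k}$ gives $4^{1+\lambda}\lambda\,\Gamma(1+\lambda)^2=\Gamma(2+2\lambda)$, or $\lambda_c\approx0.3$. This number is only an estimate, and none of our results depends on it.

\section{Plates separating different de Sitter vacua}

Following \cite{SM}, we now assign cosmological constants $\Lambda_{betw}$ and $\Lambda_{out}$ to the regions between and outside two identical plates. As there, the geometry of each region is prescribed, no junction conditions are imposed, and only the stress of the quantum field is counted. The quantities $\alpha$, $\lambda$ and $L$ refer to the inner region. By section two, the outer boundary stress vanishes for any $\Lambda_{out}$ and any skin depth. Equation (\ref{conf}) then gives the total pressure
\begin{equation}
P=\frac{p}{L^4}-\frac{\epsilon}{960\pi^2\alpha^4},\qquad \epsilon=1-\frac{\Lambda_{out}^2}{\Lambda_{betw}^2},
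\end{equation}
with $p$ given by (\ref{main}) and (\ref{ident}). The formula of \cite{SM} corresponds to $p=-\pi^2/480$. By (\ref{flat}) it is recovered for $b\to0$ or $L\to0$.

Let the false vacuum lie between the plates, so that $\epsilon>0$. Then $P$ is negative at very small and at very large $L$. For a sufficiently thin skin it is negative at all $L$, by (\ref{flat}). For $\lambda<\lambda_c$, however, $p/L^4$ has a positive maximum $P_*$. If $\epsilon<960\pi^2\alpha^4P_*$, the plates pass through a stage of repulsion as they are carried apart.

For a thick skin this is made explicit by (\ref{thick}). As $\lambda\to0$ with $\mu$ and $\epsilon/\lambda^2$ fixed,
\begin{equation}
\frac{\alpha^4P}{\lambda^2}\to\frac1{72\mu}-\frac{\pi^2}{480\mu^2}-\frac{\epsilon}{960\pi^2\lambda^2}.
\end{equation}
The right side is largest at $\mu=3\pi^2/10$, and it is positive there exactly when
\begin{equation}
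1-\frac{\Lambda_{out}^2}{\Lambda_{betw}^2}<\frac{200}9\,\frac{\alpha^2}{b^2}.
\end{equation}

If the true vacuum lies between the plates, then $\epsilon<0$. By (\ref{flat}) and (\ref{late}), the stress is attractive at early times and repulsive at late times for every skin depth.

\section{Conclusion}

We have obtained the exact Wightman function (\ref{W}) and Casimir stress (\ref{main}) of a conformal scalar field between comoving plates in de Sitter space, without the usual assumption that the skin depth expands with the universe. For identical plates the flat space force holds whenever the distance or the skin depth is small compared with the horizon radius.

When the skin depth exceeds the horizon radius, the stress at large distance falls as $L^{-2-2\alpha/b}$ instead of $L^{-4}$. Distant identical plates repel for $b>\alpha/\lambda_c$ and attract for $b<\alpha/\lambda_c$. For a very thick skin, which means a weak surface mass term, the repulsion sets in at the distance (\ref{L0}). It can overcome the gravitational part of the vacuum stress when the two vacua are nearly degenerate, so plates enclosing a false vacuum need not attract. Massive or non-conformal fields with fixed skin depth, and the back reaction on the motion of the walls, have not been treated here.

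\end{document}
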